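\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\C{{\mathbf{C}}}
\newcommand\Z{{\mathbf{Z}}}
\newcommand\I{{\mathbf{I}}}
\newcommand\HS{{\mathrm{HS}}}
\newcommand\tr{\operatorname{tr}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of the Tao--Vu bound]
{A short proof of the Tao--Vu bound for the least singular value
of a perturbed matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an $n\times n$ matrix of norm at most $n^\gamma$, where
$\gamma\ge1/2$, and let $N_n$ have iid centered complex entries of finite
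non-zero variance. We give a short, self-contained proof that the least
singular value of $M+N_n$ exceeds $n^{-(2A+1)\gamma}$ outside an event of
probability $n^{-A+o(1)}+\P(\|N_n\|\ge n^\gamma)$. Inverse
Littlewood--Offord theory is replaced by a packing of discs in the plane.

This is the bound first stated by Tao and Vu. Their erratum weakens it by a
factor of $n^{\gamma-1/2}$, and our argument recovers that factor.
\end{abstract}

\maketitle

\section{Introduction}

Write $s_1(M)\ge\dots\ge s_n(M)$ for the singular values of an $n\times n$
complex matrix $M$. The condition number $\kappa(M)=s_1(M)/s_n(M)$ governs the
accuracy with which a linear system with matrix $M$ can be solved. In the
smoothed analysis of Spielman and Teng \cite{ST} one replaces $M$ by
$M_n:=M+N_n$, where $N_n$ is random noise, and asks whether $M_n$ is well
conditioned. The difficulty lies in $s_n(M_n)$, which leads to the following
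problem.

\medskip
\noindent{\bf Question.} If $\|M\|\le n^\gamma$, how large must $B$ be for
$\P(s_n(M_n)\le n^{-B})$ to be at most about $n^{-A}$?
\medskip

Tao and Vu \cite{TV} gave a bound which applies to all noise of finite non-zero
variance, including discrete noise. Their proof depends on a hard entropy
estimate from inverse Littlewood--Offord theory. Our aim is to prove their
theorem from first principles. No result from the literature is used in the
proofs.

We assume throughout that $n$ is large. The notations $X=O(Y)$, $X\ll Y$ and
$Y=\Omega(X)$ all mean $|X|\le CY$, where $C$ may depend on the law of the
noise and on fixed parameters such as $A,\gamma$, but not on $n$ or $M$.
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_\HS$ for
the Hilbert--Schmidt norm, and $\I(E)$ for the indicator of $E$. For
$I\subset[n]:=\{1,\dots,n\}$, the vector $u_I$ agrees with $u$ on $I$ and
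vanishes elsewhere. Diameters of subsets of $\C^n$ are measured in the
$\ell^\infty$ norm.

\section{Previous results}

For standard real gaussian noise, Sankar, Spielman and Teng \cite{SST} proved
that $\P(s_n(M_n)\le t)\ll n^{1/2}t$ for every $M$. Rudelson and Vershynin
\cite{RV} obtained this bound, with an exponentially small error, for real
subgaussian noise and $M=0$. For discrete noise the norm of $M$ has to enter
\cite[Theorem 3.1]{TV}. The main theorem of \cite{TV}, as corrected in
\cite{TVerr}, reads as follows.

\begin{theorem}[Tao--Vu]\label{thm:TV}
Let $x$ be a complex random variable with mean zero and finite non-zero
variance, and fix $\gamma\ge1/2$ and $A\ge0$. Suppose that the entries of $N_n$
are iid copies of $x$, and that $M$ is deterministic with $\|M\|\le n^\gamma$.
Then
$$\P\big(s_n(M_n)\le n^{-(2A+2)\gamma+1/2}\big)
\ll n^{-A+o(1)}+\P(\|N_n\|\ge n^\gamma).$$
\end{theorem}

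(Non-zero variance is implicit in \cite{TV}, and is clearly necessary.)
Theorem 3.2 of \cite{TV} was printed with the larger threshold
$n^{-(2A+1)\gamma}$. The threshold was lowered in \cite{TVerr} to repair a gap
noticed by Cook.

The proof of Theorem \ref{thm:TV} quotes from \cite{TVcir} a bound on the
entropy of the vectors with large small ball probability. Nguyen and Vu
\cite{NV} found a simpler proof of that bound, through a Freiman-type theorem on
generalized arithmetic progressions. Their proof combined with \cite{TV} is the
simplest route to Theorem \ref{thm:TV} that we know of. Jain \cite{Jain} avoids
inverse theorems by rounding to Gaussian integers and counting modulo a prime,
in the manner of \cite{FJLS}. His result allows much larger $\|M\|$ and much
smaller probabilities, but in the present range it gives
$B\approx300A(A+\gamma+2)$. He notes that the scheme of \cite{TV} could be added
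to his argument to improve this.

More is known for real subgaussian noise. Dong \cite{Dong} obtained stronger
tail bounds when $1/2<\gamma<1$. Jain, Sah and Sawhney \cite{JSS} extended the
bound of \cite{RV} to every $M$ with $\Omega(n)$ singular values of size
$O(\sqrt n)$, and showed that in general one needs $B=\Omega(\gamma\sqrt A)$.

\section{Main result}

We prove the theorem with its original threshold, and with a power of $\log n$
in place of $n^{o(1)}$. We are not aware of an earlier complete proof of this
form of the statement.

\begin{theorem}\label{thm:main}
Under the hypotheses of Theorem \ref{thm:TV}, there is a constant $C$, depending
only on $x,\gamma,A$, such that
$$\P\big(s_n(M_n)\le n^{-(2A+1)\gamma}\big)
\le Cn^{-A}(\log n)^{6A+8}+\P(\|N_n\|\ge n^\gamma).$$
\end{theorem}

Since $s_1(M_n)\le n^\gamma+\|N_n\|$, the original bound for the condition
number follows at once.

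\begin{corollary}
Under the same hypotheses,
$$\P\big(\kappa(M_n)\ge 2n^{(2A+2)\gamma}\big)
\le Cn^{-A}(\log n)^{6A+8}+2\P(\|N_n\|\ge n^\gamma).$$
\end{corollary}

The main simplification is Lemma \ref{lem:entropy}, which proves the entropy
bound directly. We choose a small set of coordinates by minimizing a penalized
concentration function. Minimality confines every other coordinate to one planar
set, and we bound the size of this set by packing its translates along a line.
No structure theorem or finite field is needed. We also use a single smooth
concentration function throughout, and choose net points inside the set being
covered. This removes the need for the controlled moments, the separate inverse
theorem for very rich vectors, and the truncation and moment estimates of
\cite{TV}.

Several of the ideas are borrowed. The use of compressible vectors and normal
vectors comes from \cite{RV}, and the comparison of concentration at successive
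scales comes from \cite{TVcir,TV}. Domination by a lazy symmetric variable is
used in \cite{KKS,TVcir}, and gaussian smoothing in \cite{TVcir}. Selecting
coordinates which lower the concentration is an idea of \cite{TVinv,TVcir}.
Playing a triangle inequality against the size of a level set goes back to
Hal\'asz \cite{Hal}, and our version is close to the dual set argument of
\cite{NV}. Campos, Mattos, Morris and Morrison \cite{CMMM}, working in $\Z/p\Z$,
showed how a few coordinates can determine a container for the others.

Section \ref{sec:small} contains the small ball estimates, and Section
\ref{sec:red} reduces Theorem \ref{thm:main} to two lemmas. The first is proved
in Section \ref{sec:normal}, at the end of which Theorem \ref{thm:TV} is fully
established. The second, proved in Section \ref{sec:weights}, is needed only to
recover the factor $n^{\gamma-1/2}$.

\section{Small ball bounds}\label{sec:small}

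Let $\sigma^2:=\E|x|^2$ and let $x'$ be an independent copy of $x$. Fix $K\ge1$
such that the event $1/K\le|x-x'|\le K$ has positive probability. Let $y:=x-x'$
if this event occurs and an independent coin with success probability $1/4$
succeeds, and let $y:=0$ otherwise. Thus $y$ is symmetric, $p:=\P(y\ne0)>0$, and
$1/K\le|y|\le K$ whenever $y\neq0$.

For $z\in\C$ put $\phi(z):=\E e^{i\Re(zx)}$ and $\psi(z):=\E\cos\Re(zy)$. Then
$1-\psi\le\frac14(1-|\phi|^2)\le\frac12(1-|\phi|)$, so
\begin{equation}\label{eq:dom}
|\phi|\le\frac{1+|\phi|}2\le\psi\le1 .
\end{equation}
Let $\xi$ and $Y$ be row vectors of $n$ iid copies of $x$ and $y$ respectively.

\begin{definition}[Concentration]
For a matrix $T$ with $n$ rows, and in particular for a column vector in $\C^n$,
let
$$\rho(T):=\E\exp(-\|YT\|^2).$$
\end{definition}

Let $g$ be a complex column vector whose coordinates have independent $N(0,2)$
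real and imaginary parts. Then $e^{-\|a\|^2}=\E_g e^{i\Re(ag)}$ for every row
vector $a$ of the same length, and hence
\begin{equation}\label{eq:fourier}
\rho(T)=\E_g\prod_{j=1}^n\psi((Tg)_j).
\end{equation}

\begin{lemma}[Comparison]\label{lem:compare}
Let $T,W$ be matrices with $n$ rows, and let $a$ be a row vector of the same
length as $\xi T$. Then
\begin{itemize}
\item[(i)] $\E e^{-\|a+\xi T\|^2}\le\rho(T)$;
\item[(ii)] $\E\big[\|\xi W\|^2e^{-\|a+\xi T\|^2}\big]
\le4\sigma^2\|W\|_\HS^2\,\rho(T)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $I\subset[n]$. By the gaussian formula above, the expectation of
$e^{-\|a+\xi T\|^2}$ conditional on $\xi_{I^c}$ is at most
$$\rho_I:=\E_g\prod_{j\in I}|\phi((Tg)_j)|.$$
Taking $I=[n]$ gives (i), by \eqref{eq:dom} and \eqref{eq:fourier}. Since
$\|\xi W\|^2\le2\|\xi_{I^c}W\|^2+2\|\xi_IW\|^2$, the left side of (ii) is at
most $2\sigma^2\|W\|_\HS^2(\rho_I+\rho_{I^c})$. The average of $\rho_I$ over all
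$2^n$ sets $I$ is $\E_g\prod_j\frac12(1+|\phi((Tg)_j)|)\le\rho(T)$, and (ii)
follows.
\end{proof}

Part (ii) is used only in Section \ref{sec:weights}. The next bound could be
deduced from the Hanson--Wright inequality \cite{RVhw}, but it has a quick
direct proof.

\begin{lemma}[Contractions]\label{lem:contract}
There is a constant $0<c_0\le1$ such that $\rho(T)\le\exp(-c_0\|T\|_\HS^2)$
whenever $\|T\|\le1$.
\end{lemma}

\begin{proof}
Let $\alpha:=1/(4K^2)$ and $c:=p\alpha/(2K^2)$. For $0\le h\le1$ we have
$\E e^{-\alpha h|y|^2}\le1-ch\le(1+h)^{-c}$. We claim that every Hermitian
matrix $H$ with $0\preceq H\preceq1$ satisfies
$$\E\exp(-\alpha YHY^*)\le\det(1+H)^{-c}.$$
The lemma follows on taking $H=TT^*$, since $\alpha\le1$ and
$\det(1+H)\ge2^{\tr H}$.

We induct on the dimension. Write $Y=(y,Y')$ and
$H=\left(\begin{smallmatrix}h&b^*\\ b&H'\end{smallmatrix}\right)$, so that
$YHY^*=h|y|^2+2\Re(\bar yY'b)+Y'H'Y'^*$. On averaging over the sign of $y$, the
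middle term contributes the factor
$$\cosh\big(2\alpha\Re(\bar yY'b)\big)\le\exp(2\alpha^2K^2|Y'b|^2)
\le\exp\Big(\frac{\alpha|Y'b|^2}{1+h}\Big).$$
The expectation in the claim is therefore at most
$(1+h)^{-c}\,\E\exp(-\alpha Y'H''Y'^*)$, where $H'':=H'-bb^*/(1+h)$. This matrix
is a Schur complement of $H+e_1e_1^*\succeq0$, so $0\preceq H''\preceq1$. Also
$\det(1+H)=(1+h)\det(1+H'')$, which closes the induction.
\end{proof}

We now come to the entropy bound. For the rest of the paper, set
$$m:=n/\log^2n .$$

\begin{lemma}[Covering the rich vectors]\label{lem:entropy}
Fix $D\ge1$, and let $\theta\ge n^{-D}$ and $1/n\le\lambda\le1$. Consider the
vectors $u\in\C^n$ with $\|u\|\le n^D$ and $\rho(u)\ge\theta$ which have more
than $m$ coordinates of modulus at least $\lambda$. They can be covered by at
most
$$\Big(\frac{C_1\log^2n}{\lambda\theta\sqrt n}\Big)^n$$
sets of diameter at most $3$, where $C_1$ is a constant.
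\end{lemma}

\begin{proof}
Round the coordinates to the grid $n^{-D-2}\Z[i]$. Since
$|\rho(u)-\rho(u')|\le\E|Y(u-u')|\le K\|u-u'\|$, a rounded vector $u$ has
$\rho(u)\ge\theta/2$. It also has $\|u\|\le2n^D$, and more than $m$ coordinates
of modulus at least $\lambda/2$. It suffices to cover the rounded vectors by
sets of diameter at most $2$.

\smallskip
\emph{Step 1: choosing a few coordinates.}
Let $\delta:=(\log^4n)/n$, and choose $I\subset[n]$ to minimize
$e^{\delta|I|}\rho(u_I)$. By \eqref{eq:dom} and \eqref{eq:fourier} we have
$\rho(u_I)\ge\rho(u)\ge\theta/2$. Comparison with the empty set therefore gives
$|I|\le\delta^{-1}\log(2/\theta)\le m$. For $z\in\C$ define
$$F(z):=\E e^{-|Yu_I+z|^2},\qquad
d(z):=\Big(1-\frac{\E F(yz)}{F(0)}\Big)^{1/2}.$$
These functions depend only on $u_I$. For $j\notin I$, minimality gives
$\E F(yu_j)=\rho(u_{I\cup\{j\}})\ge e^{-\delta}F(0)$. Hence every $u_j$ with
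$j\notin I$ lies in the compact set
$$Z:=\{z\in\C:\ |z|\le2n^D,\ d(z)\le\sqrt\delta\}.$$

\smallskip
\emph{Step 2: three properties of $d$.}

(a) We have $d(z+z')\le d(z)+d(z')$. Indeed, the gaussian formula gives
$$d(z)^2=\frac1{2F(0)}\,\E_{y,g}\Big[\big|1-e^{i\Re(yzg)}\big|^2
\prod_{j\in I}\psi(u_jg)\Big]$$
with $\psi\ge0$. Now use $|1-e^{i(s+t)}|\le|1-e^{is}|+|1-e^{it}|$ and the
triangle inequality in $L^2$.

(b) We have $d(z)\le K|z|$. Indeed, $S:=Yu_I$ is symmetric, so
$$F(z)=e^{-|z|^2}\,\E\big[e^{-|S|^2}\cosh(2\Re(\bar zS))\big]
\ge(1-|z|^2)F(0).$$

(c) The set $\{d^2\le p/2\}$ has area $O(1/\theta)$. Indeed, on this set
$$\E[F(yz)\I(y\ne0)]=(p-d(z)^2)F(0)\ge p\theta/4 .$$
Since $\int_\C F=\pi$, the integral of the left side over all $z\in\C$ is
$\pi\E[|y|^{-2}\I(y\ne0)]\le\pi pK^2$.

\smallskip
\emph{Step 3: packing.}
Let $P$ be a maximal subset of $Z$ with mutual distances at least $1$, and let
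$z_0$ be a point of $Z$ of largest modulus. As $|I|\le m$, we have
$|z_0|\ge\lambda/2$. Put $\ell:=\lceil4/\lambda\rceil$ and $c:=\sqrt{p/18}$, and
consider the points
$$z+k\ell z_0,\qquad z\in P,\quad k\in\Z,\quad
0\le k\le\frac{c}{\ell\sqrt\delta}.$$
Their mutual distances are at least $1$, because $(\ell-2)|z_0|\ge1$. By (a), we
have $d\le\sqrt\delta+c\le2c$ at each of them. The discs of radius $c/K$ around
them are thus disjoint, and by (b) they lie in $\{d\le3c\}=\{d^2\le p/2\}$.
Comparing areas by means of (c), we get
$$|P|\ll\frac{\ell\sqrt\delta}{\theta}\ll\frac{\log^2n}{\lambda\theta\sqrt n}.$$

There are $\exp(O(m\log n))=e^{o(n)}$ possibilities for $(I,u_I)$, and for each
we fix one choice of $P$. Every remaining coordinate is within distance $1$ of a
point of $P$. Specifying these points, in at most $|P|^n$ ways, confines $u$ to
a set of diameter at most $2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: reduction to two lemmas}
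\label{sec:red}

Set
$$L:=n^\gamma,\qquad \eps:=\sqrt n\,L^{-2A-1},\qquad
q:=n^{-A}(\log n)^{6A+3}.$$
Let $G$ be the event $\|M_n\|\le2L$, which holds whenever $\|N_n\|<n^\gamma$.
Let $X_k$ be the $k$th row of $M_n$, and let $B_k$ be the matrix formed by the
other $n-1$ rows. Choose a unit vector $v_k$ with $B_kv_k=0$ as a measurable
function of $B_k$, so that $v_k$ is independent of $X_k$. Call $v_k$ \emph{rich}
if $\rho(v_k/\eps)>q$, and \emph{poor} otherwise.

\begin{lemma}[Normal vectors are poor]\label{lem:poor}
For each $k$,
$$\P(G\wedge\{v_k\text{ is rich}\})\le e^{-\Omega(n)}.$$
\end{lemma}

\begin{lemma}[Weighted distance bound]\label{lem:weights}
We have
$$\P\big(G\wedge\{\text{all }v_k\text{ are poor}\}
\wedge\{s_n(M_n)\le\eps/\sqrt n\}\big)\ll q\log^5n .$$
\end{lemma}

Since $\eps/\sqrt n=n^{-(2A+1)\gamma}$, these two lemmas imply Theorem
\ref{thm:main}.

The normal vectors are related to $s_n(M_n)$ as follows. Let $w$ be a unit
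eigenvector of $M_nM_n^*$ with eigenvalue $s_n(M_n)^2$. Then for every $k$,
\begin{equation}\label{eq:dist}
|w_k|\,|X_kv_k|=|w^*M_nv_k|\le s_n(M_n).
\end{equation}

\section{Treatment of the normal vectors}\label{sec:normal}

Fix $k$. We shall apply the following union bound twice.

\begin{lemma}[Union bound]\label{lem:union}
Fix $b>0$. Suppose that $\rho\le\theta$ on a deterministic set $U\subset\C^n$,
and that $U$ is covered by $N$ sets of diameter at most $b/L$. Then
$$\P\big(G\wedge\{\|B_ku\|\le1\text{ for some }u\in U\}\big)
\le Ne^{9b^2n}\theta^{n-1}.$$
\end{lemma}

\begin{proof}
Choose a point of $U$ in each covering set which meets $U$. On the event in
question, one of the chosen points $u$ satisfies
$\|B_ku\|\le1+2L\cdot\sqrt n\,b/L\le3b\sqrt n$. For a fixed $u\in U$, Markov's
inequality, the independence of the rows and Lemma \ref{lem:compare}(i) bound
the probability of this by
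$e^{9b^2n}\,\E e^{-\|B_ku\|^2}\le e^{9b^2n}\theta^{n-1}$.
\end{proof}

Let $\beta:=\sqrt{c_0/72}$. Call a unit vector \emph{compressible} if at most
$m$ of its coordinates have modulus at least $\beta/L$.

\begin{lemma}[Compressible vectors]\label{lem:comp}
The probability that $G$ holds and $\|B_kv\|\le1$ for some compressible $v$ is
at most $e^{-\Omega(n)}$.
\end{lemma}

\begin{proof}
Specify the positions of the large coordinates, and their values to within
$\beta/L$. This covers the compressible vectors by $\exp(O(m\log n))=e^{o(n)}$
sets of diameter at most $2\beta/L$. By Lemma \ref{lem:contract},
$\rho\le e^{-c_0}$ on unit vectors. Lemma \ref{lem:union} now gives the bound
$\exp(o(n)+36\beta^2n-c_0n)=\exp(o(n)-c_0n/2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:poor}]
The point is that dilating $v_k$ by a factor $L$ divides its concentration by
nearly $\sqrt n$. Let $J:=\lfloor2A\rfloor+1$ and $t_j:=L^{j-J}/\eps$ for
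$0\le j\le J$. Put $\lambda_0:=n^{A-J/2}$ and $\lambda_j:=1$ for $j\ge1$. Since
$L\ge\sqrt n$ and $2A<J\le2A+1$, we have
$$n^{-1/2}\le\lambda_j\le\min(1,t_j)$$
for all $j$. Define
$$q_0:=1,\qquad q_{j+1}:=\frac{\log^3n}{\lambda_j\sqrt n}\,q_j .$$
Then $q_j\ge n^{-A}$ for $0\le j\le J$, and $q_J=n^{-A}(\log n)^{3J}\le q$.

By Lemma \ref{lem:comp}, we may assume that $v_k$ is not compressible. If $v_k$
is rich, then $\rho(t_Jv_k)>q_J$, whereas $\rho(t_0v_k)\le1=q_0$. So for some
$0\le j<J$, the vector $t_jv_k$ belongs to the set $U_j$ of all $u$ such that
$$\|u\|=t_j,\qquad\rho(u)\le q_j,\qquad\rho(Lu)>q_{j+1},$$
and $Lu$ has more than $m$ coordinates of modulus at least $\beta\lambda_j$.

Apply Lemma \ref{lem:entropy} to the vectors $Lu$, with $D=(2A+1)\gamma+1$,
$\theta=q_{j+1}$ and $\lambda=\beta\lambda_j$. It covers $U_j$ by at most
$$\Big(\frac{C_1\log^2n}{\beta\lambda_jq_{j+1}\sqrt n}\Big)^n
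=\Big(\frac{C_1}{\beta q_j\log n}\Big)^n$$
sets of diameter at most $3/L$. Since $B_kv_k=0$, Lemma \ref{lem:union} gives
$$\P(G\wedge\{t_jv_k\in U_j\})
\le\Big(\frac{C_1e^{81}}{\beta\log n}\Big)^nq_j^{-1}\le e^{-n}.$$
It remains to sum over the $J=O(1)$ values of $j$.
\end{proof}

The corrected theorem of Tao and Vu now follows by the averaging argument of
\cite{RV}, without Lemma \ref{lem:weights}.

\begin{proof}[Proof of Theorem \ref{thm:TV}]
Suppose that $G$ holds and $s_n(M_n)\le n^{-(2A+2)\gamma+1/2}=\eps/L$. Use Lemma
\ref{lem:poor}, and apply Lemma \ref{lem:comp} to the transpose of $M_n$ and the
vector $\bar w$. Outside an event of probability $e^{-\Omega(n)}$, all $v_k$ are
poor and $w$ is not compressible. By \eqref{eq:dist}, more than $m$ of the events
$$\{v_k\text{ is poor}\}\wedge\{|X_kv_k|\le\eps/\beta\}$$
then occur. Conditioning on $B_k$ and using Lemma \ref{lem:compare}(i), we see
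that each has probability at most $e^{1/\beta^2}q$. By Markov's inequality, more
than $m$ of them occur with probability $O(qn/m)=n^{-A+o(1)}$.
\end{proof}

\section{Proof of Lemma \ref{lem:weights}}\label{sec:weights}

The last argument gave all rows the same weight, and so had to use coordinates
of $w$ as small as $\beta/L$. We now weight the rows by the diagonal of a
resolvent, which lets us use only coordinates of size $\Omega(n^{-1/2})$. A
different weighted count of rows was used by Tikhomirov \cite{Tik} to handle
arbitrary $M$ when the noise has a density.

Let $r:=\log^2n$, and let $\eta$ range over the $O(\log n)$ numbers
$2^jn^{-1/2}\le4L$ with $j=0,1,2,\dots$. For each $\eta$ define
\begin{align*}
Q&:=\eta^2(M_nM_n^*+\eta^2)^{-1},
&\tau&:=\tr Q=\sum_{i=1}^n\frac{\eta^2}{s_i(M_n)^2+\eta^2},\\
T_k&:=\eta(B_k^*B_k+\eta^2)^{-1/2},
&\tau_k&:=\|T_k\|_\HS^2 .
\end{align*}
The matrix $T_k$ depends only on $B_k$, and $\|T_k\|\le1$. Since
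$T_k^2=1-B_k^*(B_kB_k^*+\eta^2)^{-1}B_k$, the Schur complement formula gives
\begin{equation}\label{eq:schur}
Q_{kk}=\eta^2/\Delta_k,\qquad\text{where }\Delta_k:=\eta^2+\|X_kT_k\|^2 .
\end{equation}
Since $M_n^*M_n=B_k^*B_k+X_k^*X_k$, the matrix
$T_k^2-\eta^2(M_n^*M_n+\eta^2)^{-1}$ is positive semidefinite, with rank and
norm at most $1$. Taking traces, we get
\begin{equation}\label{eq:trace}
\tau\le\tau_k\le\tau+1 .
\end{equation}
Let $E_k$ be the event that $v_k$ is poor and $\tau_k\le5r$. It depends only on
$B_k$. Our weighted count of rows is
$$S_\eta:=\sum_{k=1}^nQ_{kk}\,\I(E_k)\,\I(\Delta_k\ge1)\,
\I(|X_kv_k|\le2\eps).$$

\smallskip
\emph{Step 1: on the event of the lemma, some $S_\eta$ is large.}
If $\tau_k\ge r$, then Lemmas \ref{lem:compare}(i) and \ref{lem:contract} give
$\P(\Delta_k<1\mid B_k)\le e\rho(T_k)\le e^{1-c_0r}$. After discarding an event
of probability $O(e^{-c_0r}n\log n)=O(q)$, we may therefore assume, for all $k$
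and $\eta$, that $\tau_k\ge r$ implies $\Delta_k\ge1$.

On $G$, the largest $\eta$ has $\tau\ge n/2\ge r$. Take the smallest $\eta$ with
$\tau\ge r$. By \eqref{eq:trace}, we have $\Delta_k\ge1$ for all $k$. Hence
$r\le\tau\le n\eta^2$ by \eqref{eq:schur}, and so $\eta\ne n^{-1/2}$. Doubling
$\eta$ multiplies $\tau$ by at most $4$, so minimality gives $\tau\le4r$. Thus
all the events $E_k$ hold.

As $s_n(M_n)\le\eps/\sqrt n\le n^{-1/2}\le\eta$, we have $Q\succeq\frac12ww^*$,
so that $Q_{kk}\ge|w_k|^2/2$. The indices with $|w_k|\ge1/(2\sqrt n)$ contribute
at least $3/4$ to $\sum_k|w_k|^2$, and they satisfy $|X_kv_k|\le2\eps$ by
\eqref{eq:dist}. Therefore $S_\eta\ge3/8$.

\smallskip
\emph{Step 2: each $S_\eta$ has small mean.}
Fix $\eta$ and $k$, condition on a value of $B_k$ for which $E_k$ holds, and let
$\E_k$ denote expectation over $X_k$. Write $X_k=\mu+\xi$, where $\mu$ is the
$k$th row of $M$. For every value of $\xi$,
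$$\E_k\Delta_k=\eta^2+\|\mu T_k\|^2+\sigma^2\tau_k
\le2\Delta_k+2\|\xi T_k\|^2+5\sigma^2r .$$
When $\Delta_k\ge1$, it follows that
$$Q_{kk}=\frac{\eta^2}{\Delta_k}
\ll(r+\|\xi T_k\|^2)\frac{\eta^2}{\E_k\Delta_k}
\le(r+\|\xi T_k\|^2)\,\E_kQ_{kk},$$
where the last step is Jensen's inequality. Next, we have
$\I(|X_kv_k|\le2\eps)\le\exp(4-|X_kv_k/\eps|^2)$. The two parts of Lemma
\ref{lem:compare}, with $T=v_k/\eps$ and $W=T_k$, therefore give
$$\E_k\big[(r+\|\xi T_k\|^2)\,\I(|X_kv_k|\le2\eps)\big]
\ll(r+\tau_k)\,\rho(v_k/\eps)\ll rq .$$
Combining the last two displays, removing the conditioning and summing over $k$,
we obtain
$$\E S_\eta\ll rq\;\E\sum_{k=1}^nQ_{kk}\,\I(E_k).$$
The sum on the right never exceeds $5r$: it is at most $\tau$, and if any $E_k$
holds then $\tau\le\tau_k\le5r$. Hence $\E S_\eta\ll r^2q$.

\smallskip
By Step 1 and Markov's inequality, the probability in Lemma \ref{lem:weights} is
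at most $O(q)+\frac83\sum_\eta\E S_\eta\ll q\log^5n$. This proves the lemma, and
with it Theorem \ref{thm:main}. \qed

\end{document}
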